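# Steepest descent and geodesics in the 2-Wasserstein metric under arbitrary second-moment constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlen and Gangbo proved that the Wasserstein steepest descent step for the entropy has a unique solution when the mean and the scalar variance are fixed. We prove existence under every closed constraint on the mean and covariance matrix, and uniqueness under every convex one. For a class of constraints that includes fixed variance and fixed covariance, the scheme converges at first order, uniformly in time and dimension. Conserving a nonzero third moment as well destroys existence. We also prove a Brenier–McCann theorem for the constrained geometry: geodesics between densities are unique, and are generated by a convex potential and a harmonic oscillator with analytic coefficients. This yields a sharp dimensional convexity inequality for the entropy.

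## 1. Setting and results

Let $\mathcal P_2$ be the space of probability measures on $\mathbb R^d$ with finite second moment. Its metric is given by $W_2^2(\mu,\nu)=\min \mathbb E|X-Y|^2$, over $X\sim\mu$, $Y\sim\nu$. Write $\|\nu\|_p=(\int|x|^pd\nu)^{1/p}$. Put $\operatorname{Ent}(\nu)=\int\rho\log\rho$ if $\nu$ has density $\rho$, and $+\infty$ otherwise.

For $\mathcal M\subset\mathcal P_2$, the induced distance is defined by
$$D_{\mathcal M}^2(\mu_0,\mu_1)=\inf\int_0^1|\dot\mu_t|^2dt,$$
where the infimum is over absolutely continuous curves in $\mathcal M$ from $\mu_0$ to $\mu_1$, and $|\dot\mu_t|$ is the $W_2$-speed. A *geodesic* is a minimizing curve.

Let $\mathbb S$ be the space of symmetric $d\times d$ matrices. Given a linear subspace $\mathcal L\subset\mathbb S$ and a positive definite $\Sigma$, set
$$\mathcal E=\Big\{\nu\in\mathcal P_2:\ \int x\,d\nu=0,\quad \int x\cdot Qx\,d\nu=\operatorname{tr}(Q\Sigma)\ \text{ for all }Q\in\mathcal L\Big\},\qquad D=D_{\mathcal E}.$$
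Taking the mean to be zero is only a normalization. Some of our results assume

> **(J)** $I,\Sigma\in\mathcal L$, and $Q^2\in\mathcal L$ whenever $Q\in\mathcal L$.

Condition (J) holds for the Carlen–Gangbo constraint ($\mathcal L=\mathbb RI$, $\Sigma=\theta I$) and for the full covariance constraint ($\mathcal L=\mathbb S$, any $\Sigma$). It also holds when one fixes a separate temperature, or a separate covariance matrix, for each block of coordinates.

Throughout, $\gamma=N(0,\Sigma)$, and $\lambda\le\lambda'$ are the extreme eigenvalues of $\Sigma^{-1}$. We write
$$\mathcal H(\nu)=\int\log\frac{d\nu}{d\gamma}\,d\nu,\qquad \mathcal I(\nu)=\int\Big|\nabla\log\frac{d\nu}{d\gamma}\Big|^2d\nu .$$

### Best previous results

*The descent step.* The main theorem of Carlen and Gangbo [CG, Theorem 5.2] concerns $\mathcal L=\mathbb RI$. For a density $\mu\in\mathcal E$, it gives a unique minimizer of $\frac1{2h}W_2^2(\mu,\cdot)+\operatorname{Ent}$ on $\mathcal E$. The difficulty is that $\mathcal E$ is not weakly closed. Tudorascu [Tu] proved their conjecture that an unconstrained step increases the second moment. He deduced a second existence proof and obtained fourth-moment estimates. Tudorascu and Wunsch [TW] treated porous-medium energies, and Han [Ha] recently studied a conditional version of the flow. In all these works the second-moment constraint is the scalar variance.

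*The geometry.* For $\mathcal L=\mathbb RI$, [CG] found the geodesics and proved uniform convexity of the entropy. For $\mathcal L=\mathbb S$, Burger, Erbar, Hoffmann, Matthes and Schlichting [BEHMS] proved uniform convexity, and existence of geodesics between close or symmetric endpoints. In the symmetric case they described the geodesics by duality. Chaintron and Lacker [CL] proved existence without these restrictions, along with $\lambda$-convexity and the inequality $\mathcal H\ge\frac\lambda2D^2(\cdot,\gamma)$. Their convexity argument avoids the structure of geodesics. They identify regularity of the Lagrange multiplier as a major obstacle to describing geodesics in Wasserstein submanifolds.

### New results

Consider energies $\mathcal U:\mathcal P_2\to(-\infty,\infty]$ such that:

- **(U1)** $\mathcal U$ is weakly lower semicontinuous on sets of bounded second moment;
- **(U2)** $\mathcal U$ does not increase under convolution with a centered, possibly degenerate, Gaussian;
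- **(U3)** $\mathcal U(\nu)\ge-a(1+\|\nu\|_2)$ for some constant $a$.

Examples are $\operatorname{Ent}$, $\int\rho^m$ for $m>1$, and the Fisher information $\int|\nabla\rho|^2/\rho$. For these, (U2) follows from convexity and translation invariance.

**Theorem 1 (existence).** *Let $\mathcal M$ be the set of $\nu\in\mathcal P_2$ whose mean and covariance lie in a given closed subset of $\mathbb R^d\times\mathbb S$. Let $\mathcal U$ satisfy (U1)–(U3). For every $\mu\in\mathcal P_2$ and $h>0$, the functional*
$$\nu\mapsto \frac1{2h}W_2^2(\mu,\nu)+\mathcal U(\nu)$$
*attains its infimum on $\mathcal M$, provided it is finite somewhere on $\mathcal M$. The minimizer is unique if $\mathcal M$ is convex and $\mathcal U$ is strictly convex under mixtures. If $\mu\in\mathcal M$, the same statements hold with $D_{\mathcal M}$ in place of $W_2$.*

This contains the main theorem of [CG]. It also shows that, for every $\mathcal L$ and every $\nu_0\in\mathcal E$, the following scheme is well defined:
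$$\nu_{n+1}=\operatorname*{argmin}_{\nu\in\mathcal E}\Big\{\frac1{2h}W_2^2(\nu_n,\nu)+\operatorname{Ent}(\nu)\Big\}.\tag{1}$$

**Theorem 2 (the scheme).** *Assume (J). Let $\nu_0\in\mathcal E$ and $h>0$ be arbitrary.*

*(a) Each $\nu_{n+1}$ minimizes $\frac1{2h}W_2^2(\nu_n,\nu)+\operatorname{Ent}(\nu)+\frac12\int x\cdot\Lambda_nx\,d\nu$ over all of $\mathcal P_2$, for some $\Lambda_n\in\mathcal L$ with*
$$\tfrac\lambda2I\le\Lambda_n\le\lambda'I.$$

*(b) We have $(1+2\lambda h)\mathcal H(\nu_{n+1})\le\mathcal H(\nu_n)$, and for every $p\ge2$,*
$$\sup_n\|\nu_n\|_p^2\le\max\{\|\nu_0\|_p^2,\ 2(p+d-2)/\lambda\}.$$

*(c) Let $\sigma_t$ solve $\partial_t\sigma=\Delta\sigma+\nabla\cdot(\sigma\,\Sigma^{-1}x)$ with $\sigma_0=\nu_0$. Then*
$$\sup_{n\ge0}W_2^2(\nu_n,\sigma_{nh})\le\min\Big\{\frac{h^2}2\mathcal I(\nu_0),\ \ h\mathcal H(\nu_0),\ \ dh\Big(2+\log\big(1+\tfrac1{2\lambda h}\big)\Big)\Big\}.$$

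*(d) Suppose $\|\nu_0\|_4<\infty$ and $\kappa=\int x_1^3\,d\nu_0\ne0$. Replace $\mathcal E$ in (1) by $\mathcal E'=\{\nu\in\mathcal E:\|\nu\|_3<\infty,\ \int x_1^3d\nu=\kappa\}$. Then after finitely many steps the scheme has no minimizer.*

Part (d) shows that Theorem 1 cannot be extended to moments of order three.

**Theorem 3 (all geodesics).** *Let $\mathcal L$ be any subspace, and let $\mu_0,\mu_1\in\mathcal E$ have invertible covariance matrices. Assume that $\mu_0$ has a density, or that (J) holds. Then a geodesic exists, and there is a real-analytic $S:[0,1]\to\mathcal L$ with the following properties.*

*(a) The matrix solution of $\ddot V=-SV$, $V_0=0$, $\dot V_0=I$ is invertible for $0<t\le1$. The unique solution of $\ddot\xi=-S\xi$ with $\xi_0=x$ and $\xi_1=y$ is*
$$\xi^{x,y}_t=V_t(N_tx+V_1^{-1}y),\qquad N_t=\int_t^1V_s^{-1}V_s^{-T}ds\qquad(0<t\le1).\tag{2}$$

*(b) A curve $(\mu_t)$ in $\mathcal E$ from $\mu_0$ to $\mu_1$ is a geodesic if and only if $\mu_t=\operatorname{law}(\xi_t^{X_0,X_1})$, where $X_i\sim\mu_i$ and $(X_0,V_1^{-1}X_1)$ is a $W_2$-optimal coupling of its marginals.*

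*(c) If $\mu_0$ has a density, the geodesic is unique. It is given by*
$$\mu_t=(T_t)_\#\mu_0,\qquad T_t(x)=V_t\big(N_tx+\nabla\phi(x)\big),$$
*with $\phi$ convex, and $\mu_t$ has a density for every $t<1$.*

*(d) If $\mathcal L=\mathbb S$ and $\Sigma=I$, then $S_t=e^{-tA}S_0e^{tA}$ with $A$ antisymmetric and $S_0\ge0$, and $D^2(\mu_0,\mu_1)=\operatorname{tr}S_0$.*

For $\mathcal L=\{0\}$ this is McCann's interpolation, and for $\mathcal L=\mathbb RI$ it gives the geodesics of [CG]. For $\mathcal L=\mathbb S$, existence is due to [CL]. What is new there is uniqueness, the transport map, the absence of conjugate points and analyticity of the multiplier, with no smallness or symmetry assumption.

**Theorem 4 (sharp convexity).** *Assume (J). Let $(\mu_t)$ be the geodesic between distinct $\mu_0,\mu_1\in\mathcal E$ of finite entropy. Put $\omega=D(\mu_0,\mu_1)\sqrt{\lambda/d}$ and $s_t=\sin(t\omega)/\sin\omega$. Then $\omega\le\pi/2$ and*
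$$e^{-\operatorname{Ent}(\mu_t)/d}\ge s_{1-t}\,e^{-\operatorname{Ent}(\mu_0)/d}+s_t\,e^{-\operatorname{Ent}(\mu_1)/d}.\tag{3}$$
*When $\Sigma=I$, equality holds for all $t$ along some nonconstant geodesics. Moreover, every $\mu\in\mathcal E$ satisfies*
$$\mathcal H(\mu)\ge-d\log\cos\big(D(\mu,\gamma)\sqrt{\lambda/d}\big).\tag{4}$$

Inequality (3) is $(\lambda,d)$-convexity in the sense of [EKS], which is stronger than $\lambda$-convexity. Since $-\log\cos r>r^2/2$ for $0<r<\pi/2$, (4) improves the Talagrand inequalities of [CG, CL] on these sets. For $\mathcal L=\mathbb RI$, (4) reduces to the known dimensional Talagrand inequality [BBG].

## 2. Standard facts used

**(F1)** [Br, Mc] If $\mu\in\mathcal P_2$ has a density $\rho$, its optimal coupling with any $\nu\in\mathcal P_2$ is unique, and is given by the gradient of a convex function. If the gradient of a convex $\phi$ pushes $\rho$ to a density $\tilde\rho$, then $\rho=\tilde\rho(\nabla\phi)\det\nabla^2\phi$ holds $\mu$-a.e. Here $\nabla^2\phi$ is the Alexandrov Hessian.

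**(F2)** [Li] By a *process* we mean a square-integrable random element $X$ of $H^1=H^1([0,1];\mathbb R^d)$. Its action is $\mathcal A(X)=\mathbb E\int_0^1|\dot X_t|^2dt$. The curve $\mu_t=\operatorname{law}(X_t)$ satisfies $\int|\dot\mu_t|^2dt\le\mathcal A(X)$. Every absolutely continuous curve with square-integrable speed arises in this way, with equality.

**(F3)** [AGS, Theorem 4.1.2, §§9.2–9.3, Lemma 10.1.2, §10.4] For a matrix $\Lambda\ge0$, let $\mathcal F_\Lambda(\nu)=\operatorname{Ent}(\nu)+\frac12\int x\cdot\Lambda x\,d\nu$. Suppose $\nu=\rho\,dx$ minimizes $\frac1{2h}W_2^2(\mu,\cdot)+\mathcal F_\Lambda$ on $\mathcal P_2$. Then $\rho\in W^{1,1}_{\rm loc}$, and the optimal map from $\nu$ to $\mu$ is $x+h(\nabla\rho/\rho+\Lambda x)$. Moreover, for all $\sigma\in\mathcal P_2$,
$$W_2^2(\nu,\sigma)-W_2^2(\mu,\sigma)+W_2^2(\mu,\nu)\le2h\big(\mathcal F_\Lambda(\sigma)-\mathcal F_\Lambda(\nu)\big).$$

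**(F4)** [AGS, Theorem 11.2.8], [OV] If $\mathcal H(\nu)<\infty$, the flow $\sigma_t$ of Theorem 2(c) satisfies
$$\tfrac d{dt}W_2^2(\sigma_t,\nu)\le2\big(\mathcal H(\nu)-\mathcal H(\sigma_t)\big)\quad\text{for a.e. }t>0.$$
Also $\mathcal H(\mu)-\mathcal H(\nu)\le\sqrt{\mathcal I(\mu)}\,W_2(\mu,\nu)$ and $2\lambda\mathcal H\le\mathcal I$.

We write $\Pi$ for the orthogonal projection of $\mathbb S$ onto $\mathcal L$ in the trace inner product.

Under (J), polarization shows that $\mathcal L$ is closed under $Q\circ Q'=QQ'+Q'Q$. It therefore contains all polynomials in any $Q\in\mathcal L$, and hence the spectral projections, the exponential and (if it exists) the inverse of $Q$. It also contains $QQ'Q=\frac12[Q\circ(Q\circ Q')-Q^2\circ Q']$. Finally,
$$\int Qx\cdot Q'x\,d\nu=\operatorname{tr}(QQ'\Sigma)\qquad(\nu\in\mathcal E,\ Q,Q'\in\mathcal L).\tag{5}$$

## 3. Proof of Theorem 1

Second moments lost in a weak limit can be restored by independent Gaussian noise. Saturating a covariance constraint in this way is a familiar device in information theory. We apply it on path space.

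**Lemma 5.** *Let $X^n$ be processes with $\mathbb E\|X^n\|_{H^1}^2\le M$. After passing to a subsequence, there are a process $X^\infty$ and an independent centered Gaussian process $G$ such that, with $X=X^\infty+G$:*

1. *$X^n_t\to X_t^\infty$ in law for every $t$;*
2. *the mean and covariance of $X_t^n$ converge to those of $X_t$ for every $t$;*
3. *if the law of $X^n_t$ does not depend on $n$, then $X_t$ has that law;*
4. *$\mathcal A(X)\le\liminf\mathcal A(X^n)$.*

*Proof.* Identify $H^1$ with $\ell^2\subset\mathbb R^{\mathbb N}$. Closed balls of $\ell^2$ are compact in the product topology. By Prokhorov's theorem, a subsequence converges in law in $\mathbb R^{\mathbb N}$ to some $X^\infty$, and $\mathbb E\|X^\infty\|^2\le M$.

We have $\mathbb E\langle X^n,a-a'\rangle^2\le M\|a-a'\|^2$, including for $n=\infty$. Approximating by finitely supported vectors, we conclude that $LX^n\to LX^\infty$ in law for every bounded linear map $L:H^1\to\mathbb R^k$. This proves 1. The means converge too, by uniform integrability.

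For $n\le\infty$ define $K_n$ by $\langle K_na,b\rangle=\mathbb E\langle X^n,a\rangle\langle X^n,b\rangle$. These operators are nonnegative with trace at most $M$. Along a further subsequence, $K_n\to K$ in the weak operator topology. Fatou's lemma gives $\operatorname{tr}K\le M$, and convergence in law gives $K\ge K_\infty$. So $K-K_\infty$ is the covariance operator of a centered Gaussian $G$ in $H^1$, which we take independent of $X^\infty$. Then
$$\mathbb E\langle X^n,a\rangle^2\to\langle Ka,a\rangle=\mathbb E\langle X,a\rangle^2\qquad\text{for every }a\in H^1.\tag{6}$$
This proves 2.

In the situation of 3, $X_t^\infty$ has the given law and $\mathbb E|X_t|^2=\mathbb E|X_t^\infty|^2$. Hence $G_t=0$.

For 4, write $\mathcal A(X)=\sum_k\mathbb E(\int\dot X\cdot f_k\,dt)^2$ with an orthonormal basis $(f_k)$ of $L^2([0,1];\mathbb R^d)$. Then apply (6) and Fatou's lemma. ∎

*Proof of Theorem 1.* Let $\mathcal T=\{1\}$ for the problem with $W_2$, and $\mathcal T=[0,1]$ for the problem with $D_{\mathcal M}$. By (F2), the problem is equivalent to minimizing
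$$\frac1{2h}\mathcal A(X)+\mathcal U(\operatorname{law}X_1)$$
over processes with $X_0\sim\mu$ and $\operatorname{law}X_t\in\mathcal M$ for $t\in\mathcal T$.

We have $(\mathbb E|X_1|^2)^{1/2}\le\|\mu\|_2+\mathcal A(X)^{1/2}$. By (U3), the infimum is therefore finite and a minimizing sequence $X^n$ has bounded action. Apply Lemma 5. The resulting $X$ is admissible by 2 and 3. By (U2) and (U1),
$$\mathcal U(\operatorname{law}X_1)\le\mathcal U(\operatorname{law}X_1^\infty)\le\liminf\mathcal U(\operatorname{law}X_1^n).$$
Together with 4, this shows that $X$ is a minimizer.

If $\mathcal M$ is convex, a mixture of the laws of two admissible processes is admissible. The action is affine under mixtures. Strict convexity of $\mathcal U$ thus forces all minimizers to have the same law at time $1$. ∎

## 4. Proof of Theorem 2

Fix $n$ and write $\mu=\nu_n$ and $\nu=\nu_{n+1}=\rho\,dx$. Let $X\sim\nu$ and $Y=\nabla\psi(X)\sim\mu$ be the optimal coupling, with $\psi$ convex.

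### Part (a)

**The multiplier.** For $g\in\mathcal L$, let $v(g)$ be the infimum of $\frac1{2h}W_2^2(\mu,\sigma)+\operatorname{Ent}(\sigma)$ over centered $\sigma$ with $\Pi(\operatorname{Cov}\sigma-\Sigma)=g$. The function $v$ is convex and bounded below. It is finite near $0$, as $\sigma=N(0,\Sigma+g)$ shows. Let $-\Lambda/2\in\mathcal L$ be a subgradient at $0$. Then $\nu$ minimizes $\frac1{2h}W_2^2(\mu,\cdot)+\mathcal F_\Lambda$ among all centered measures, where $\mathcal F_\Lambda$ is given by the formula in (F3). The sign of $\Lambda$ is not yet known.

Put $B=I+h\Lambda$. Let $Z$ be centered and square integrable, with $\operatorname{Ent}(\operatorname{law}(X+Z))\le\operatorname{Ent}(\nu)$. Comparing $\nu$ with $\operatorname{law}(X+Z)$ gives
$$2\,\mathbb E[(BX-Y)\cdot Z]+\mathbb E[Z\cdot BZ]\ge0.\tag{7}$$
Taking for $Z$ an arbitrary independent centered Gaussian shows that $B\ge0$.

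**Positivity of $\Lambda$.** Let $b\ge0$ be an eigenvalue of $B$, and let $P\in\mathcal L$ be its spectral projection. We claim that $Z=\varepsilon PY$ is allowed in (7) for every $\varepsilon>0$.

Consider $T=\mathrm{id}+\varepsilon P\nabla\psi$ on the Borel set $\Omega$ where $\psi$ is differentiable. It maps each affine subspace parallel to $\operatorname{ran}P$ into itself. For $x,x'\in\Omega$ in the same such subspace, monotonicity of $\nabla\psi$ gives
$$(Tx-Tx')\cdot(x-x')\ge|x-x'|^2 .$$
So $T$ is injective, and its inverse is $1$-Lipschitz on each of these subspaces. By Fubini's theorem, $T$ pushes Lebesgue measure on $\Omega$ to a measure with density $j\le1$. The density of $T_\#\nu$ at $Tx$ is then $j(Tx)\rho(x)\le\rho(x)$. Hence $\operatorname{Ent}(T_\#\nu)\le\operatorname{Ent}(\nu)$, as claimed.

Since $\mu,\nu\in\mathcal E$ and $P\in\mathcal L$, we have $\mathbb E|PX|^2=\mathbb E|PY|^2=\operatorname{tr}(P\Sigma)$. Thus
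$$c:=\frac{\mathbb E[PX\cdot PY]}{\operatorname{tr}(P\Sigma)}\le1 .$$
Dividing (7) by $\varepsilon$ and letting $\varepsilon\downarrow0$ gives $bc\ge1$. Therefore $b\ge1$, and so $\Lambda\ge0$.

Centering a measure $\sigma$ now increases neither $W_2(\mu,\sigma)$ nor $\mathcal F_\Lambda(\sigma)$. So $\nu$ is a minimizer over all of $\mathcal P_2$, and (F3) gives
$$Y-X=h\big(\tfrac{\nabla\rho}\rho(X)+\Lambda X\big).\tag{8}$$
In particular $\nabla\rho/\rho\in L^2(\nu)$. Integration by parts with a cutoff yields, for every Lipschitz vector field $\zeta$,
$$\mathbb E\big[\tfrac{\nabla\rho}\rho(X)\cdot\zeta(X)\big]=-\mathbb E[\operatorname{div}\zeta(X)].\tag{9}$$

**The two-sided bound.** Apply (8) and (9) with $\zeta(x)=Px$. This gives $c=b-hr$, where $r=\operatorname{tr}P/\operatorname{tr}(P\Sigma)\in[\lambda,\lambda']$. From $1/b\le c\le1$ we obtain
$$b-1\le hr\le b-1/b\le2(b-1).$$
So the eigenvalue $(b-1)/h$ of $\Lambda$ lies in $[r/2,r]\subset[\lambda/2,\lambda']$.

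### Part (b)

Write $w_n=W_2(\nu_n,\nu_{n+1})$, $\mathcal H_n=\mathcal H(\nu_n)$ and $\mathcal I_n=\mathcal I(\nu_n)$. Since $\Lambda,\Sigma^{-1}\in\mathcal L$, the difference $\mathcal F_\Lambda-\mathcal H$ is constant on $\mathcal E$. So (F3) gives
$$W_2^2(\nu_{n+1},\sigma)-W_2^2(\nu_n,\sigma)+w_n^2\le2h\big(\mathcal H(\sigma)-\mathcal H_{n+1}\big)\qquad(\sigma\in\mathcal E).\tag{10}$$

Let $z(x)=\nabla\rho/\rho+\Sigma^{-1}x$ and $Q=\Lambda-\Sigma^{-1}\in\mathcal L$. By (8), $(Y-X)/h=z(X)+QX$. By (9) and (5),
$$\mathbb E[z(X)\cdot QX]=-\operatorname{tr}Q+\operatorname{tr}Q=0.$$
Since $\mathbb E|z(X)|^2=\mathcal I_{n+1}$, it follows that
$$h^2\mathcal I_{n+1}\le w_n^2.\tag{11}$$
Taking $\sigma=\nu_n$ in (10) now gives $\mathcal H_n-\mathcal H_{n+1}\ge w_n^2/h\ge h\mathcal I_{n+1}\ge2\lambda h\mathcal H_{n+1}$.

For the moments, suppose $\mathbb E|Y|^p<\infty$. Define $f_R$ by $f_R(0)=0$ and $\nabla f_R=p\min(|x|,R)^{p-2}x$. This function is convex, has Lipschitz gradient, and increases to $|x|^p$ as $R\to\infty$. Convexity, (8), (9) and $\Lambda\ge\frac\lambda2I$ give
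$$\mathbb Ef_R(Y)\ge\mathbb Ef_R(X)+hp\,\mathbb E\Big[\min(|X|,R)^{p-2}\big(\tfrac\lambda2|X|^2-(p+d-2)\big)\Big].$$
The last integrand is bounded below uniformly in $R$. By Fatou's lemma and Hölder's inequality, $\|\nu\|_p<\infty$ and
$$\|\mu\|_p^p\ge\|\nu\|_p^p+hp\,\|\nu\|_p^{p-2}\big(\tfrac\lambda2\|\nu\|_p^2-(p+d-2)\big).$$
So either $\|\nu\|_p\le\|\mu\|_p$ or $\|\nu\|_p^2\le2(p+d-2)/\lambda$. Induction on $n$ finishes (b).

### Part (c)

Put $E_t=e^{-t\Sigma^{-1}}$. Then $\sigma_t$ is the law of $E_tX_0+G_t$, where $X_0\sim\nu_0$ and $G_t\sim N(0,\Sigma(I-E_t^2))$ are independent. Hence
$$\operatorname{Cov}\sigma_t-\Sigma=E_t(\operatorname{Cov}\nu_0-\Sigma)E_t.$$
Since $E_t\mathcal LE_t\subset\mathcal L$, we have $\sigma_t\in\mathcal E$. So $\sigma_t$ may be used in (10), and we can follow the interpolation argument of [AGS, Chapter 4].

Let $e_n=W_2^2(\nu_n,\sigma_{nh})$ and suppose $\mathcal H_n<\infty$. For $t=(n+\ell)h$ with $0\le\ell\le1$, put
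$$e(t)=(1-\ell)W_2^2(\sigma_t,\nu_n)+\ell\, W_2^2(\sigma_t,\nu_{n+1}).$$
Differentiate, and use (F4) and (10). The terms containing $\mathcal H(\sigma_t)$ cancel, leaving
$$\dot e\le2(1-\ell)(\mathcal H_n-\mathcal H_{n+1})-w_n^2/h .$$
Integrating over the step gives
$$e_{n+1}-e_n\le h(\mathcal H_n-\mathcal H_{n+1})-w_n^2.\tag{12}$$
Summing (12) yields $e_n\le h\mathcal H_0$.

If $\mathcal I_0<\infty$, then (F4) and (11) bound the right side of (12) by
$$h\sqrt{\mathcal I_n}\,w_n-w_n^2\le\tfrac12(h^2\mathcal I_n-w_n^2)\le\tfrac{h^2}2(\mathcal I_n-\mathcal I_{n+1}).$$
Summing yields $e_n\le h^2\mathcal I_0/2$.

For general $\nu_0$, sum (12) starting from index $1$, and then use (10) at index $0$ with $\sigma=\sigma_h$. For $n\ge1$ this gives
$$e_n\le e_1+h\mathcal H_1\le W_2^2(\nu_0,\sigma_h)+2h\mathcal H(\sigma_h).$$
The coupling $(X_0,E_hX_0+G_h)$ shows that $W_2^2(\nu_0,\sigma_h)\le2\operatorname{tr}(\Sigma(I-E_h))\le2dh$. Also
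$$\mathcal H(\sigma_h)=\operatorname{Ent}(\sigma_h)-\operatorname{Ent}(\gamma)\le\operatorname{Ent}(\operatorname{law}G_h)-\operatorname{Ent}(\gamma)=-\tfrac12\log\det(I-E_h^2)\le\tfrac d2\log\big(1+\tfrac1{2\lambda h}\big).$$
This proves the third bound.

### Part (d)

Let $(\nu_n)$ be the scheme on $\mathcal E$. By (b), $\nu_n\to\gamma$ with bounded fourth moments, so $\int x_1^3d\nu_n\to0$. Let $n$ be the first index with $\nu_{n+1}\notin\mathcal E'$. The schemes on $\mathcal E$ and $\mathcal E'$ agree up to $\nu_n$. We show that at the next step they have the same infimum. The infimum on $\mathcal E'$ is then not attained, by uniqueness on $\mathcal E$.

Let $X\sim\nu_{n+1}$, with covariance $C>0$, and let $\mathbf e$ be the first coordinate vector. For small $\varepsilon>0$, set
$$X^\varepsilon=A_\varepsilon X+Z_\varepsilon\mathbf e,\qquad A_\varepsilon=(C-\varepsilon\,\mathbf e\mathbf e^T)^{1/2}C^{-1/2},$$
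where $Z_\varepsilon$ is an independent centered two-point variable of variance $\varepsilon$. Then $X^\varepsilon$ has covariance $C$. The third moment of $Z_\varepsilon$ can be any real number, so we may choose it to make $\operatorname{law}X^\varepsilon\in\mathcal E'$. As $\varepsilon\to0$, we have $X^\varepsilon\to X$ in $L^2$ and
$$\operatorname{Ent}(\operatorname{law}X^\varepsilon)\le\operatorname{Ent}(\nu_{n+1})-\log\det A_\varepsilon\to\operatorname{Ent}(\nu_{n+1}).$$
So the two infima agree. ∎

## 5. Proof of Theorem 3

Let $\mathcal X$ be the class of processes with $X_0\sim\mu_0$, $X_1\sim\mu_1$ and $\mathbb EX_t=0$ for all $t$. For $X\in\mathcal X$, put
$$C_t=\mathbb E[X_tX_t^T],\qquad g(X)=\big(\Pi(C_t-\Sigma)\big)_{t\in[0,1]}\in H_0^1([0,1];\mathcal L).$$
By (F2), $D^2:=D^2(\mu_0,\mu_1)$ is the infimum of $\mathcal A(X)$ over $X\in\mathcal X$ with $g(X)=0$. One such process is
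$$X^\circ_t=\cos(\tfrac{\pi t}2)X_0^\circ+\sin(\tfrac{\pi t}2)X_1^\circ,\qquad X_0^\circ\sim\mu_0,\ X_1^\circ\sim\mu_1\ \text{independent}.\tag{13}$$
Lemma 5, applied to a minimizing sequence, shows that the infimum is attained. We call the minimizers *optimal processes*. Their curves of marginals are exactly the geodesics.

**Step 1: a rough multiplier.** On $H_0^1([0,1];\mathcal L)$ define
$$v(g)=\inf\{\mathcal A(X):X\in\mathcal X,\ g(X)=g\}.$$
This function is nonnegative, and it is convex by taking mixtures. The covariance $C_t^\circ$ of (13) is smooth and uniformly positive definite. For $g$ small in $H^1_0$, and hence uniformly small, consider
$$X_t^g=(C_t^\circ+g_t)^{1/2}(C_t^\circ)^{-1/2}X_t^\circ .$$
This process lies in $\mathcal X$ and satisfies $g(X^g)=g$. Its action is bounded uniformly in small $g$, because the square root is smooth on positive definite matrices. So $v$ is bounded near $0$ and has a subgradient there.

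Write this subgradient as $g\mapsto-\int\operatorname{tr}(\Gamma\dot g)\,dt$, with $\Gamma\in L^2([0,1];\mathcal L)$. Define a continuous quadratic form on $H^1$ by
$$q(\xi)=\int_0^1\big(|\dot\xi|^2+2\dot\xi\cdot\Gamma\xi\big)dt .$$
Then, with $g=g(X)$,
$$\mathbb E\,q(X)=\mathcal A(X)+\int_0^1\operatorname{tr}(\Gamma\dot g)\,dt\ge D^2\qquad\text{for all }X\in\mathcal X.\tag{14}$$
Equality holds for every optimal process. Note that $\Gamma$ does not depend on a choice of optimal process.

Let $q(\cdot,\cdot)$ be the associated symmetric bilinear form. Call $\xi\in H^1$ an *extremal* if $q(\xi,\eta)=0$ for all $\eta\in H_0^1$. Equivalently, the momentum $p=\dot\xi+\Gamma\xi$ is absolutely continuous and
$$\dot\xi=p-\Gamma\xi,\qquad\dot p=\Gamma p-\Gamma^2\xi.\tag{15}$$
This linear system has $L^1$ coefficients, so its initial value problem is uniquely solvable. Integration by parts gives, for an extremal $\xi$,
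$$q(\xi,\eta)=p_1\cdot\eta_1-p_0\cdot\eta_0\qquad\text{for all }\eta\in H^1.\tag{16}$$

**Step 2: $q(\xi)>0$ for every nonzero $\xi\in H_0^1$.** Let $Z\ne0$ be a centered, square-integrable real random variable on the probability space of $X^\circ$. Then $X^\circ+sZ\xi\in\mathcal X$ for all $s\in\mathbb R$. By (14), the function
$$s\mapsto2s\,\mathbb E[Z\,q(\xi,X^\circ)]+s^2\,\mathbb E[Z^2]\,q(\xi)\tag{17}$$
is bounded below. Hence $q\ge0$ on $H_0^1$.

Suppose $q(\xi)=0$. By the Cauchy–Schwarz inequality, $\xi$ is an extremal. By (16), $q(\xi,X^\circ)=p_1\cdot X_1^\circ-p_0\cdot X_0^\circ$, which is centered. This variable must vanish, since otherwise choosing it as $Z$ makes (17) unbounded below. By independence,
$$p_0\cdot C_0p_0+p_1\cdot C_1p_1=0.$$
Since $C_0>0$, we get $p_0=0$. As $\xi_0=0$ too, (15) gives $\xi=0$.

**Step 3: the extremals.** Write the solution of (15) as
$$\xi_t=U_t\xi_0+V_tp_0,\qquad p_t=\hat U_t\xi_0+\hat V_tp_0 .$$
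Suppose $V_\tau a=0$ for some $\tau\in(0,1]$. The path $\xi_t=V_ta\,\mathbf 1_{t\le\tau}$ lies in $H_0^1$, and $q(\xi)=0$ by integration by parts on $[0,\tau]$. By Step 2 it vanishes. So its momentum vanishes on $[0,\tau]$, and $a=0$. Thus $V_\tau$ is invertible.

For any two solutions of (15), the quantity $p\cdot\xi'-p'\cdot\xi$ is constant. Therefore
$$V^T\hat V=\hat V^TV,\qquad\hat V^TU-V^T\hat U=I.\tag{18}$$
It follows that
$$\frac d{dt}(V^{-1}U)=V^{-1}(\hat U-\hat VV^{-1}U)=V^{-1}V^{-T}(V^T\hat U-\hat V^TU)=-V^{-1}V^{-T}.$$
So $V_t^{-1}U_t-V_1^{-1}U_1=N_t$, which is symmetric and positive definite for $0<t<1$. The unique extremal $\xi^{x,y}$ from $x$ to $y$ has $p_0=V_1^{-1}(y-U_1x)$. It is therefore given by (2).

**Step 4: reduction to ordinary optimal transport.** By (16), $q(\xi^{0,y},\xi^{x,0})=-x\cdot V_1^{-1}y$. Extremals are $q$-orthogonal to $H_0^1$. So for every $X\in\mathcal X$,
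$$\mathbb E\,q(X)=\mathbb E\,q(\xi^{X_0,0})+\mathbb E\,q(\xi^{0,X_1})-2\,\mathbb E[X_0\cdot V_1^{-1}X_1]+\mathbb E\,q(X-\xi^{X_0,X_1}).$$
The first two terms depend only on $\mu_0$ and $\mu_1$. By Step 2, $X$ minimizes $\mathbb E\,q$ on $\mathcal X$ if and only if $X=\xi^{X_0,X_1}$ almost surely and $(X_0,V_1^{-1}X_1)$ is $W_2$-optimal. By (14), the optimal processes are exactly those minimizers for which $g(X)=0$. This proves (b).

If $\mu_0$ has a density, (F1) forces $V_1^{-1}X_1=\nabla\phi(X_0)$, where $\nabla\phi$ is the optimal map from $\mu_0$ to $(V_1^{-1})_\#\mu_1$. So all optimal processes have the same law, and $X_t=T_t(X_0)$. For $0<t<1$, the map $x\mapsto N_tx+\nabla\phi(x)$ is strongly monotone, so it has a Lipschitz inverse on its range. Preimages of Lebesgue null sets under $T_t$ are therefore null, and $\mu_t$ has a density. This proves (c).

**Step 5: the multiplier is analytic.** Fix an optimal process $X$, with momentum $P_t$. Let $M_t$ be the $2d\times2d$ matrix of second moments of $(X_t,P_t)$. By (15), $M$ is absolutely continuous and
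$$\dot M=\mathsf H(\Gamma)M+M\,\mathsf H(\Gamma)^T,\qquad\mathsf H(\Gamma)=\begin{pmatrix}-\Gamma&I\\-\Gamma^2&\Gamma\end{pmatrix}.\tag{19}$$
The constraint $\Pi\dot C=0$ reads
$$\Pi(\Gamma_tC_t+C_t\Gamma_t)=\Pi\,\mathbb E[P_tX_t^T+X_tP_t^T]\quad\text{for a.e. }t.\tag{20}$$

The operator $Q\mapsto\Pi(QC_t+C_tQ)$ on $\mathcal L$ has quadratic form $2\operatorname{tr}(Q^2C_t)$. This form is positive definite for every $t\in[0,1]$. Indeed, if $\mu_0$ has a density, then $C_t>0$ by (c) and the assumption on $\mu_1$. If (J) holds, the form equals $2\operatorname{tr}(Q^2\Sigma)$.

Solving (20) thus gives $\Gamma_t=F(M_t)$ a.e., where $F$ is rational and regular near the compact curve $\{M_t\}$. Now (19) is an autonomous analytic differential equation for $M$. Hence $M$ is analytic on $[0,1]$, and so is $\Gamma$ after modification on a null set.

Put $S=\dot\Gamma$, which takes values in $\mathcal L$. Then (15) becomes $\ddot\xi=-S\xi$, and $V_0=0$, $\dot V_0=I$. With Step 3, this proves (a).

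**Step 6: the isotropic case.** Let $\mathcal L=\mathbb S$ and $\Sigma=I$. Differentiating $C_t=I$ once shows that $A_t=\mathbb E[\dot X_tX_t^T]$ is antisymmetric. Differentiating twice shows that $S_t=\mathbb E[\dot X_t\dot X_t^T]$. From $\ddot X=-SX$ we then get $\dot A=-S+S=0$ and $\dot S=SA-AS$. This proves (d). These are the geodesic equations of a Stiefel manifold, as in [EAS]. ∎

## 6. Proof of Theorem 4

Since $I\in\mathcal L$, the process (13) has action $\frac{\pi^2}4\operatorname{tr}\Sigma\le\frac{\pi^2d}{4\lambda}$. Hence $\omega\le\pi/2$.

Both endpoints have densities, so Theorem 3 applies. Let $X_t=T_t(X_0)$ be the optimal process, and let $\rho_t$ be the density of $\mu_t$.

**The trace of $S$.** Since $S_t\in\mathcal L$, we have $\frac d{dt}\mathbb E|\dot X_t|^2=-\operatorname{tr}(S_t\dot C_t)=0$. So $\mathbb E|\dot X_t|^2=D^2$ for all $t$. Differentiate $\mathbb E[X_t\cdot\Sigma^{-1}X_t]=d$ twice and use (5):
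$$\operatorname{tr}S_t=\mathbb E[S_tX_t\cdot\Sigma^{-1}X_t]=\mathbb E[\dot X_t\cdot\Sigma^{-1}\dot X_t]\ge\lambda D^2=d\omega^2.\tag{21}$$

**The Jacobian.** By (F1), $\nabla^2\phi(x)>0$ for $\mu_0$-a.e. $x$. For such $x$, put $J_t=V_t(N_t+\nabla^2\phi(x))$. By (2), $J$ solves $\ddot J=-SJ$ with $J_0=I$. It is invertible on $[0,1]$, so $\det J_t>0$. The matrix
$$K=\dot JJ^{-1}=\hat VV^{-1}-\Gamma-V^{-T}(N+\nabla^2\phi)^{-1}V^{-1}$$
is symmetric by (18), and satisfies $\dot K=-S-K^2$. So $u_t=(\det J_t)^{1/d}$ satisfies
$$\frac{\ddot u}u=-\frac{\operatorname{tr}S}d-\frac{\operatorname{tr}(K^2)}d+\frac{(\operatorname{tr}K)^2}{d^2}\le-\omega^2,$$
by (21) and the Cauchy–Schwarz inequality. Since $\omega<\pi$ and $u_0=1$, Sturm comparison gives
$$u_t\ge s_{1-t}+s_tu_1.\tag{22}$$

Apply (F1) to the convex function $\frac12x\cdot N_tx+\phi$. For each $t$ it gives $\rho_0(X_0)=\rho_t(X_t)\,u_t^d$ almost surely. Hence
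$$\mathbb E\log u_t=\big(\operatorname{Ent}(\mu_0)-\operatorname{Ent}(\mu_t)\big)/d.$$
The function $r\mapsto\log(s_{1-t}+s_te^r)$ is convex. By (22) and Jensen's inequality,
$$\mathbb E\log u_t\ge\log\big(s_{1-t}+s_te^{\mathbb E\log u_1}\big).$$
This is (3).

**Proof of (4).** We may assume $\mu\neq\gamma$ and $\mathcal H(\mu)<\infty$. Take $\mu_0=\gamma$ and $\mu_1=\mu$. On $\mathcal E$ we have $\mathcal H=\operatorname{Ent}-\operatorname{Ent}(\gamma)\ge0$, so (3) gives
$$1\ge s_{1-t}+s_te^{-\mathcal H(\mu)/d}.$$
As $t\downarrow0$, $(1-s_{1-t})/s_t\to\cos\omega$. Thus $e^{-\mathcal H(\mu)/d}\le\cos\omega$, which is (4).

**Equality in (3).** Let $\Sigma=I$. Let $Y$ be uniform on $\{\pm1\}^d$, and let $Z$ be independent and uniform on $[-\sqrt3,\sqrt3]^d$. For $0<\alpha<\alpha+\delta<\pi/6$, put
$$X_t=\cos(\alpha+t\delta)\,Y+\sin(\alpha+t\delta)\,Z.$$
Each $X_t$ is centered with covariance $I$, and $\mathcal A(X)=d\delta^2$.

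Each coordinate of $X_1$ is an increasing function of the same coordinate of $X_0$. So this coupling is $W_2$-optimal, and every coupling of the endpoint laws makes an angle of at least $\delta$ in $L^2$. Every competing process stays on the sphere of radius $\sqrt d$ in $L^2$, and therefore has action at least $d\delta^2$. Hence $\mu_t=\operatorname{law}X_t$ is the geodesic, and $\omega=\delta$.

The measure $\mu_t$ is uniform on $2^d$ disjoint cubes, and
$$e^{-\operatorname{Ent}(\mu_t)/d}=4\sqrt3\,\sin(\alpha+t\delta).$$
This gives equality in (3) for all $t$. ∎

## References

- **[AGS]** L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.
- **[BBG]** D. Bakry, F. Bolley, I. Gentil, Dimension dependent hypercontractivity for Gaussian kernels, *Probab. Theory Related Fields* 154 (2012).
- **[BEHMS]** M. Burger, M. Erbar, F. Hoffmann, D. Matthes, A. Schlichting, Covariance-modulated optimal transport and gradient flows, *Arch. Ration. Mech. Anal.* 249, article 7; arXiv:2302.07773.
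- **[Br]** Y. Brenier, Polar factorization and monotone rearrangement of vector-valued functions, *Comm. Pure Appl. Math.* 44 (1991).
- **[CG]** E. A. Carlen, W. Gangbo, Constrained steepest descent in the 2-Wasserstein metric, *Ann. of Math.* 157 (2003), 807–846.
- **[CL]** L.-P. Chaintron, D. Lacker, Geodesic convexity and strengthened functional inequalities in submanifolds of Wasserstein space, arXiv:2508.13698.
- **[EAS]** A. Edelman, T. Arias, S. Smith, The geometry of algorithms with orthogonality constraints, *SIAM J. Matrix Anal. Appl.* 20 (1998).
- **[EKS]** M. Erbar, K. Kuwada, K.-T. Sturm, On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces, *Invent. Math.* 201 (2015).
- **[Ha]** B. Han, Conditional optimal transport with mean-variance constraints, arXiv:2612.13787.
- **[Li]** S. Lisini, Characterization of absolutely continuous curves in Wasserstein spaces, *Calc. Var. PDE* 28 (2007), 85–120.
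- **[Mc]** R. J. McCann, A convexity principle for interacting gases, *Adv. Math.* 128 (1997).
- **[OV]** F. Otto, C. Villani, Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality, *J. Funct. Anal.* 173 (2000).
- **[Tu]** A. Tudorascu, On the Jordan–Kinderlehrer–Otto variational scheme and constrained optimization in the Wasserstein metric, *Calc. Var. PDE* 32 (2008).
- **[TW]** A. Tudorascu, M. Wunsch, On a nonlinear, nonlocal parabolic problem with conservation of mass, mean and variance, *Comm. PDE* 36 (2011).
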